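# A Feasible Sliding Method for Nonconvex Sparse Constrained Optimization without Constraint Qualifications

Claude

*Autonomous unpublished manuscript*

## Abstract

Sparsity can be imposed on a learning problem through a nonconvex constraint $\lambda\|x\|_1-h(x)\le\eta$ with $h$ convex. The level-constrained proximal point method of Boob, Deng, Lan and Wang finds approximate Karush–Kuhn–Tucker (KKT) points of such problems if its multipliers stay bounded. Its complexity grows with that bound and with the smoothness constant of $h$. We determine when these hypotheses can be removed. For smooth objectives they always can. We find a feasible $\varepsilon$-KKT pair with $O(L\Delta/\varepsilon+L\Delta\sigma^2/\varepsilon^2)$ stochastic gradients, where the hidden constant is absolute, and with polynomial additional work. This is optimal even for convex objectives under a SCAD constraint. For nonsmooth objectives we prove that no dimension-free bound independent of the constraint exists. Nevertheless, the rate $O(1/\varepsilon^2)$ holds for every standard penalty at every constraint level, including the levels at which the usual constraint qualification fails.

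## 1 Introduction

Penalties such as SCAD [22] and MCP [23] select variables with less bias than the $\ell_1$-norm. Using such a penalty as a constraint gives direct control over sparsity, and leads to

$$\min_{x\in\mathbb R^d}\ \psi(x)\quad\text{subject to}\quad g(x):=\lambda\|x\|_1-h(x)\le\eta, \tag{1}$$

where $h$ is convex. Boob, Deng, Lan and Wang [1] studied this model and proposed the level-constrained proximal point (LCPP) method. It reaches an $\varepsilon$-KKT solution with $O(1/\varepsilon)$ gradients for smooth deterministic objectives, and with $O(1/\varepsilon^2)$ gradients for stochastic or nonsmooth ones.

Their main theorem [1, Theorem 3.5] assumes that $\nabla h$ is $L_h$-Lipschitz and that all subproblem multipliers are at most some number $B$. The resulting bound contains $B^2L_h^2$. The existence of $B$ is derived from the Mangasarian–Fromovitz constraint qualification (MFCQ).

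For SCAD and MCP, MFCQ fails when $\eta$ is a multiple of the maximum value $P$ of the scalar penalty. Near those levels the multipliers are large. For example, minimizing $-x$ under the one-dimensional MCP constraint with parameter $\theta$ and level $P-s$ gives the multiplier $\sqrt{\theta/(2s)}$. This raises the question: *can problem (1) be solved at the oracle cost of the unconstrained problem, with no regularity hypothesis on the constraint?*

**Our contributions** The answer is yes for smooth objectives and no for nonsmooth ones. Table 1 summarizes the results.

For smooth objectives, we find a feasible point and a multiplier that satisfy the unscaled KKT conditions to accuracy $\varepsilon$. The number of gradients of $\psi$ does not depend on $\lambda$, $h$, $\eta$ or $d$. We need no constraint qualification, no multiplier bound and no Lipschitz condition on $\nabla h$. The work between gradient evaluations is polynomial. For the standard penalties it amounts to $O(1/\varepsilon)$ projections in total, each costing $O(d\log d)$, uniformly in $\eta$. A matching lower bound holds even when $\psi$ is convex.

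For nonsmooth objectives, we show that a constraint-independent bound must be exponential in $d$, already for convex $\psi$ and SCAD. We then give two positive results. For the standard penalties, we obtain the rate $O(1/\varepsilon^2)$ at every level $\eta$, with an explicit constant. For every constraint in the class, we obtain the optimal unconstrained rate when stationarity is measured through the Moreau envelope of $\psi$.

*Table 1: Oracle complexity for problem (1). No row assumes a constraint qualification or bounded multipliers. The constants are defined in Sections 2 and 3.*

| Objective | Constraint | Oracle calls | Lower bound |
|---|---|---|---|
| Smooth, deterministic | any | $O(L\Delta/\varepsilon)$ | matching, even for convex $\psi$ |
| Smooth, stochastic | any | $O(L\Delta/\varepsilon+L\Delta\sigma^2/\varepsilon^2)$ | matching, even for convex $\psi$ |
| Nonsmooth | separable, any level | $O((1+\mu+ML_h/c_\eta)\Delta M^2/\varepsilon^2)$ | must depend on the constraint |
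| Nonsmooth, envelope criterion | any | $O(\mu\tilde\Delta M^2/\varepsilon^2)$ | matching [19] |

**Related work** Boob, Deng and Lan [2] extended LCPP to general composite constraints and to finite sums, still with a multiplier bound. Jia and Grimmer [3] took the failure of MFCQ for SCAD as their motivating example. They obtain Fritz John points without a constraint qualification, and KKT points under a strong form of MFCQ. The recent method of [4] for difference-of-convex constraints assumes a uniform Slater condition. Yurtsever and Sra [7] proved a curvature-free rate for the constrained convex–concave procedure. Their measure is a gap function, which does not control the KKT residual in the presence of an $\ell_1$ term.

Hinder and Ye [5] bounded the cost of reaching Fritz John points with a logarithmic barrier. A very recent preprint [6] transfers optimal unconstrained rates to inequality constrained problems through a centered logarithmic barrier, which it makes smooth by a local change of coordinates. Our barrier is a one-sided version of that one. In (1), however, the barrier is not differentiable, and we use the concavity of $g$ on each face of an orthant in place of smoothness. Some such structure is needed. Indeed, KKT points of $\min\{z: c(f(x)-z)\le0\}$ are stationary points of $f$. So for generic smooth constraints, the number of constraint evaluations must grow with the product of the multiplier and the smoothness constant.

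Several of our tools are borrowed. Counting objective and constraint evaluations separately is the idea of sliding [8, 9]. Our outer loop follows the analysis of proximal gradient methods with an exact nonconvex proximal map [10], which is not available here. The inner solvers adapt the splitting of the gradient in active-set methods [11] and reweighted $\ell_1$ approximations [12, 13]. The nonsmooth analysis builds on [15, 16]. Our smooth lower bound is a reduction to [17, 18]. Our impossibility theorem uses the idea of Kornowski and Shamir [20] and Tian and So [21] of hiding a descent direction near a minimizer that is hard to locate. In those works the unknown function is nonconvex, whereas here it is convex and the constraint is known.

**Structure of the paper** Section 2 gives the assumptions and the KKT criterion. Section 3 presents the algorithms and their complexity. Section 4 states the lower bounds, and Section 5 concludes. All proofs are in the appendix.

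## 2 Problem setup

The following assumption is in force throughout.

**Assumption 2.1.** We have $\lambda\ge0$, and $h:\mathbb R^d\to\mathbb R$ is convex and continuously differentiable. A point $x^0$ with $s_0:=\eta-g(x^0)>0$ is given, and $\psi(x^0)-\psi(x)\le\Delta$ for every feasible $x$.

Some results concern a subclass.

**Assumption 2.2 (Separable penalty).** We have $g(x)=\sum_i p(|x_i|)$, where $p$ is concave and nondecreasing on $[0,\infty)$, $p(0)=0$, $p'(0)=\lambda>0$, and $p'$ is $L_h$-Lipschitz.

This covers all six penalties in [1, Table 2], up to an additive constant. In particular, SCAD with parameter $\theta>1$ has $p'(t)=\min\{\lambda,[\theta\lambda-t]_+/(\theta-1)\}$. Thus $L_h=1/(\theta-1)$ and $\sup p=(\theta+1)\lambda^2/2$.

**Notations** The norm $\|\cdot\|$ is Euclidean, and $[t]_+=\max\{t,0\}$. A function is $L$-smooth if its gradient is $L$-Lipschitz. It is $\mu$-weakly convex if adding $\frac\mu2\|\cdot\|^2$ makes it convex. As in [1], $\partial g(x)=\lambda\partial\|x\|_1-\nabla h(x)$. Constants hidden in $O(\cdot)$ are absolute whenever the bound displays the problem parameters.

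**The KKT condition** Put $r(x,y)=\operatorname{dist}(0,\partial\psi(x)+y\,\partial g(x))$. A random pair $(\bar x,\bar y)$ is an *$\varepsilon$-KKT pair* if $g(\bar x)\le\eta$ and $\bar y\ge0$ almost surely, and

$$\mathbb E\,r(\bar x,\bar y)^2\le\varepsilon,\qquad \mathbb E\,\bar y\,(\eta-g(\bar x))\le\varepsilon .$$

A point $x$ is an *$(\varepsilon,\delta)$-KKT solution* if $\mathbb E\|x-\bar x\|^2\le\delta$ for some such pair. This is the criterion of [1]. The multiplier may be large, but the residual is not divided by it.

## 3 A feasible sliding algorithm

Let $\psi$ be $L$-smooth, and assume $\varepsilon\le L\Delta$. Algorithm 1 keeps the true constraint in each subproblem and asks only for an approximate KKT pair with approximate descent. Descent is measured with a potential $R\ge0$ that satisfies $R(x^0)=0$ and is specified by the inner solver.

> **Algorithm 1 (Feasible sliding).** Input: $x^0$, $K$ and $0<\tau\le\varepsilon$. Set $\zeta=\varepsilon/(384L)$. For $k=1,\dots,K$:
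>
> 1. Obtain an estimate $w_k$ of $\nabla\psi(x^{k-1})$, and set $f_k(x)=\langle w_k,x-x^{k-1}\rangle+\frac{3L}2\|x-x^{k-1}\|^2$.
> 2. Without further access to $\psi$, find a feasible $x^k$ and $y^k\ge0$ such that
> $$\begin{aligned}&y^k(\eta-g(x^k))\le\tau,\qquad \operatorname{dist}\big(0,\nabla f_k(x^k)+y^k\partial g(x^k)\big)^2\le\varepsilon/12,\\ &f_k(x^k)+R(x^k)\le R(x^{k-1})+\zeta .\end{aligned}\tag{2}$$
>
> Output $(x^{\hat k},y^{\hat k})$, where $\hat k$ is uniform on $\{1,\dots,K\}$.

**Complexity of the outer loop** Write $e_k=w_k-\nabla\psi(x^{k-1})$. These errors need not have mean zero.

**Theorem 3.1.** *The output of Algorithm 1 is feasible, has complementarity error at most $\tau$, and satisfies*

$$\mathbb E\,r(x^{\hat k},y^{\hat k})^2\le\frac\varepsilon2+\frac{96L\Delta}K+\frac{51}K\sum_{k=1}^K\mathbb E\|e_k\|^2 .$$

**Corollary 3.2.** *Under Assumption 2.1 alone, Algorithm 1 with $K=O(L\Delta/\varepsilon)$ returns an $\varepsilon$-KKT pair using*

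1. *$O(L\Delta/\varepsilon)$ exact gradients;*
2. *$O(L\Delta/\varepsilon+L\Delta\sigma^2/\varepsilon^2)$ unbiased stochastic gradients of variance at most $\sigma^2$;*
3. *$O(n+\sqrt n\,L\Delta/\varepsilon)$ component gradients, if $\psi$ is an average of $n$ functions that are $L$-smooth.*

It remains to carry out Step 2 without a constraint qualification. To state its cost, take $K$ as in Corollary 3.2 and define

$$\bar\Delta=\Delta+\frac1{2L}\sum_k\|e_k\|^2,\qquad G_k=\|w_k\|+\sqrt\varepsilon,\qquad G=\max_kG_k .$$

In all three cases $\mathbb E\bar\Delta=O(\Delta)$. If gradients are exact and $\Delta=\psi(x^0)-\inf_{\mathbb R^d}\psi$, then $G^2=O(L\Delta)$.

**Solving the subproblem for a general constraint** Take $R(x)=\phi(\eta-g(x))$, where

$$\phi(s)=\tau\Big(\frac s{s_0}-1-\log\frac s{s_0}\Big)\quad(0<s\le s_0),\qquad \phi(s)=0\quad(s\ge s_0).$$

Start from $z=x^{k-1}$ and repeat the following.

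1. Put $s=\eta-g(z)$ and $y=\tau[1/s-1/s_0]_+$. Let $v$ be the element of least norm in $\nabla f_k(z)+y\,\partial g(z)$. If $\|v\|^2\le\varepsilon/12$, return $(z,y)$.
2. Split $v$ into its parts on and off the support of $z$, and let $\tilde v$ be the part of larger norm. Put $u=-\tilde v/\|\tilde v\|$, and let $a=g'(z;u)$ be the directional derivative.
3. Put $t^*=\|\tilde v\|/(3L+4\tau a^2/s^2+\|\tilde v\|^2/\tau)$. Move $z$ along $u$ by the distance $t^*$, stopping earlier if a nonzero coordinate reaches zero.

Along each move $g$ is concave, so the curvature of $h$ can only help.

**Theorem 3.3.** *Under Assumption 2.1, this procedure terminates with (2). Let $H$ bound the norms of the elements of $\partial g$ at the visited points. The total number of steps over all $K$ calls is*

$$O\Big(d+\frac{d\,\bar\Delta}\varepsilon\Big(L+\frac{G^2+L\bar\Delta}\tau+\frac{\tau H^2}{s_0^2}\Big)\Big).$$

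*Each step costs $O(d)$ operations and one evaluation of $h$ and $\nabla h$.*

**Efficient projection for separable penalties** Under Assumption 2.2 there is a cheaper solver, with $R=0$. Write $f_k(x)=\frac{3L}2\|x-b\|^2+\text{const}$. After changing the signs of coordinates, we may assume $b\ge0$. Start from $z=(|x_i^{k-1}|)_i$, and set

$$\beta=\frac{4G_kL_h}\lambda,\qquad \pi=\min\Big\{\frac\tau8,\ \frac{\varepsilon}{1024(3L+\beta)}\Big\}.$$

Compute

$$u=\operatorname*{argmin}_{x\ge0}\Big\{f_k(x)+\frac\beta2\|x-z\|^2:\ g(z)+\sum_ip'(z_i)(x_i-z_i)\le\eta\Big\} \tag{3}$$

and a multiplier $y$ of its last constraint. The multiplier exists because all constraints are linear. Problem (3) is a projection onto a weighted simplex, and sorting solves it in $O(d\log d)$ time.

While $f_k(z)-f_k(u)>\pi$, replace $z$ by $u$ and repeat. At termination, return $(u,y)$ if $y\le4G_k/\lambda$. Otherwise return $(\bar z,y)$, where $\bar z_i=z_i$ if $u_i>0$ and $\bar z_i=0$ if $u_i=0$. This second rule is what handles arbitrarily large multipliers.

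**Theorem 3.4.** *Under Assumption 2.2, this procedure terminates with (2). For every level $\eta$, the total number of projections over all $K$ calls is*

$$O\Big(\frac{\bar\Delta}\tau+\frac{(L+GL_h/\lambda)\bar\Delta}\varepsilon\Big).$$

**Nonsmooth objectives** Now let $\psi$ be $\mu$-weakly convex and $M$-Lipschitz. The oracle returns $\Psi'(x,\xi)$ with $\mathbb E\Psi'\in\partial\psi(x)$ and $\mathbb E\|\Psi'\|^2\le M^2$. For a convex function $\chi$, a center $c$ and $\gamma>\mu$, we approximately minimize $\psi+\chi+\frac\gamma2\|\cdot-c\|^2$ by starting from $u_0=c$ and iterating

$$u_{t+1}=\operatorname*{argmin}_u\Big\{\langle\Psi'(u_t,\xi_t),u\rangle+\chi(u)+\frac\gamma2\|u-c\|^2+\frac{t(\gamma-\mu)}2\|u-u_t\|^2\Big\}. \tag{4}$$

Under Assumption 2.2, let $P=\sup p$ and $m=\lfloor\eta/P\rfloor$, with $m=0$ if $P=\infty$. Since $\eta/(m+1)<P$, there is a point $t_\eta$ with

$$p(t_\eta)=\frac\eta{m+1},\qquad c_\eta:=p'(t_\eta)>0 .$$

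This holds even when $\eta$ is a multiple of $P$. The next algorithm enlarges the surrogate feasible set of LCPP by a feasible coordinate subspace.

> **Algorithm 2.** Set $B=4M/c_\eta$ and $\gamma=\max\{1,2\mu+BL_h\}$. For $k=1,\dots,K$:
>
> 1. Put $g_k(x)=\lambda\|x\|_1-h(x^{k-1})-\langle\nabla h(x^{k-1}),x-x^{k-1}\rangle$ and $S_k=\{i:|x^{k-1}_i|>t_\eta\}$.
> 2. Run $T$ steps of (4) with $c=x^{k-1}$ and $\chi=B[g_k-\eta]_+$.
> 3. Let $x^k$ be a nearest point to $u_T$ in $\mathcal U_k=\{x:g_k(x)\le\eta\}\cup\{x:\operatorname{supp}x\subseteq S_k\}$.
>
> Output $x^{\hat k}$, where $\hat k$ is uniform on $\{1,\dots,K\}$.

**Theorem 3.5.** *Suppose Assumption 2.2 holds, and take $K=\lceil16\gamma\Delta/\varepsilon\rceil$ and $T=\lceil1024M^2/\varepsilon\rceil$. For every level $\eta$, all iterates $x^k$ are feasible, and the output is an $(\varepsilon,\varepsilon/\gamma^2)$-KKT solution with multiplier at most $B$. Each of the $KT$ subgradient steps costs $O(d\log d)$ operations.*

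For a general constraint, we use the criterion that is standard in the unconstrained case [15]. For $\mu>0$, let $\tilde\psi(x)=\min_u\{\psi(u)+\mu\|u-x\|^2\}$ be the Moreau envelope. Its gradient at $x$ is a subgradient of $\psi$ at the minimizing $u$.

**Corollary 3.6.** *Suppose Assumption 2.1 holds. Let $\tilde\Delta=\psi(x^0)-\inf_{\mathbb R^d}\psi<\infty$ and $\varepsilon\le\min\{M^2,\mu\tilde\Delta\}$. An $\varepsilon$-KKT pair of $\min\{\tilde\psi(x):g(x)\le\eta\}$ can be found with $O(\mu\tilde\Delta M^2/\varepsilon^2)$ calls to the oracle of $\psi$.*

For small $\varepsilon$, this matches the unconstrained lower bound of Li and Pan [19].

## 4 Lower bounds

In this section the algorithm may be randomized, knows the constraint completely, and has unlimited computation between oracle calls.

**Theorem 4.1.** *There is an absolute constant $c>0$ with the following property. For all $L,\Delta>0$, $\sigma\ge0$ and $0<\varepsilon\le cL\Delta$, there are a SCAD constraint with $\theta=3$ and a strictly feasible $x^0$ such that the following holds. Any algorithm that returns an $(\varepsilon,\varepsilon/L^2)$-KKT solution for every convex $L$-smooth objective with gap at most $\Delta$, and every oracle of variance at most $\sigma^2$, needs at least*

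$$c\,\Big(\frac{L\Delta}\varepsilon+\frac{L\Delta\sigma^2}{\varepsilon^2}\Big)$$

*oracle calls.*

Thus parts 1 and 2 of Corollary 3.2 are optimal. LCPP can have a smaller constant when both $\mu$ and $BL_h$ are much smaller than $L$. Theorem 4.1 shows that no such gain holds uniformly over the constraints.

**Theorem 4.2.** *For every integer $T\ge2$, there are a SCAD constraint with*

$$\lambda=1,\qquad d=O(\log T),\qquad \log L_h=O(T\log T),$$

*and a strictly feasible $x^0$, such that the following holds. No algorithm that makes $T$ queries returns a $(\frac1{200},\frac1{200})$-KKT solution for every convex $12$-Lipschitz objective with $\Delta=5$. This remains true if each query reveals the value and the whole subdifferential.*

Dividing $g$ and $\eta$ by $L_h$ gives an equivalent problem with $L_h=1$ and larger multipliers. Hence a bound on $L_h$ alone does not remove the obstruction.

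## 5 Conclusion

For smooth objectives, the oracle complexity of problem (1) is that of unconstrained nonconvex optimization, with no regularity hypothesis on the constraint. For nonsmooth objectives the corresponding statement is false. It becomes true for the envelope criterion, and the rate $O(1/\varepsilon^2)$ survives for each standard penalty at every level.

We do not know whether the inner cost in Theorem 3.3 is optimal. In the nonsmooth case, the necessary dependence on $L_h$ lies somewhere between the nearly logarithmic bound of Theorem 4.2 and the linear bound of Theorem 3.5. Our nonsmooth results also assume a Lipschitz objective, whereas [1] permits an additional smooth part that is not Lipschitz.

## A Proof of Theorem 3.1

Put $\ell_k=\|x^k-x^{k-1}\|$ and $D_k=R(x^{k-1})-R(x^k)-f_k(x^k)$. By (2), $D_k\ge-\zeta$. Smoothness and Young's inequality give

$$\begin{aligned}\psi(x^k)&\le\psi(x^{k-1})+f_k(x^k)-\langle e_k,x^k-x^{k-1}\rangle-L\ell_k^2\\ &\le\psi(x^{k-1})+f_k(x^k)+\frac{\|e_k\|^2}{2L}-\frac L2\ell_k^2 .\end{aligned}\tag{5}$$

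Sum this inequality, using $R(x^0)=0$ and the feasibility of $x^j$. For every $j\le K$,

$$R(x^j)+\sum_{k\le j}D_k+\frac L2\sum_{k\le j}\ell_k^2\le\bar\Delta . \tag{6}$$

In particular,

$$L^2\sum_k\ell_k^2\le2L\Delta+2LK\zeta+\sum_k\|e_k\|^2 . \tag{7}$$

Since $\|\nabla\psi(x^k)-\nabla f_k(x^k)\|\le\|e_k\|+4L\ell_k$, condition (2) implies

$$r(x^k,y^k)^2\le\varepsilon/4+3\|e_k\|^2+48L^2\ell_k^2 .$$

Average over $k$, and use (7) and $96L\zeta=\varepsilon/4$. Feasibility and complementarity are part of Step 2. ∎

### A.1 Proof of Corollary 3.2

For parts 1 and 2, take $K=\lceil384L\Delta/\varepsilon\rceil$ and average $\max\{1,\lceil204\sigma^2/\varepsilon\rceil\}$ samples per iteration. The last two terms in Theorem 3.1 are then at most $\varepsilon/4$ each.

For part 3, use the estimator of [14] with $q=\lceil\sqrt n\rceil$. Compute a full gradient at iterations $1,q+1,2q+1,\dots$. At any other iteration, add to $w_{k-1}$ the average of $2q$ independently sampled differences $\nabla\psi_i(x^{k-1})-\nabla\psi_i(x^{k-2})$. At those iterations,

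$$\mathbb E\|e_k\|^2\le\mathbb E\|e_{k-1}\|^2+\frac{L^2}{2q}\mathbb E\ell_{k-1}^2 .$$

Hence $\sum_k\mathbb E\|e_k\|^2\le\frac{L^2}2\sum_k\mathbb E\ell_k^2$. By (7), $\sum_k\mathbb E\|e_k\|^2\le2L\Delta+2LK\zeta$. Taking $K=\lceil900L\Delta/\varepsilon\rceil$ makes the bound in Theorem 3.1 at most $\varepsilon$. ∎

These estimates also give $\mathbb E\bar\Delta=O(\Delta)$. With exact gradients, (5) and (2) give $\psi(x^k)\le\psi(x^0)+K\zeta$, and $K\zeta=O(\Delta)$. The stated bound on $G$ then follows from $\|\nabla\psi\|^2\le2L(\psi-\inf\psi)$.

## B Proof of Theorem 3.3

The function $\phi$ is nonnegative, nonincreasing and continuously differentiable, and $y=-\phi'(s)$. Thus $ys\le\tau$. Write $F=f_k+R$.

**One step.** Put $b=\nabla f_k(z)-y\nabla h(z)$. Then $v_i=b_i+y\lambda\operatorname{sign}(z_i)$ if $z_i\ne0$, and $v_i=\operatorname{sign}(b_i)[|b_i|-y\lambda]_+$ if $z_i=0$. For either choice of $\tilde v$, these formulas give

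$$\langle\nabla f_k(z),u\rangle+ya=-\|\tilde v\| . \tag{8}$$

Let $t\le t^*$ be the length of the step. The $\ell_1$-norm is affine along the step, so convexity of $h$ gives $g(z+tu)\le g(z)+ta$. Also $4\tau a^2/s^2+\|\tilde v\|^2/\tau\ge4\|\tilde v\||a|/s$, so $t|a|\le s/4$. The new point is therefore strictly feasible.

On $[3s/4,\infty)$, the derivative $\phi'$ is $4\tau/s^2$-Lipschitz. Hence

$$R(z+tu)\le\phi(s-ta)\le\phi(s)+tya+2\tau a^2t^2/s^2 .$$

Combining this with (8) yields

$$F(z+tu)\le F(z)-t\|\tilde v\|+\frac{t^2}2\Big(3L+\frac{4\tau a^2}{s^2}\Big)\le F(z)-\frac t2\|\tilde v\| .$$

So $F$ decreases, and any returned pair satisfies (2) with $D_k\ge0$.

**Full steps.** Call a step *full* if $t=t^*$. All points of the $k$-th call lie in the compact set $\{f_k\le R(x^{k-1})\}$, on which $\partial g$ is bounded. At these points, (6) with $j=k-1$ gives

$$\|\nabla f_k(z)\|^2=\|w_k\|^2+6Lf_k(z)\le G^2+6L\bar\Delta .$$

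Put $\Gamma=(G^2+6L\bar\Delta)^{1/2}+\tau H/s_0$. Using $\tau/s\le y+\tau/s_0$, $|a|\le H$ and (8), we get $\tau|a|/s\le\Gamma+\|\tilde v\|$. Since $\|\tilde v\|^2>\varepsilon/24$, a full step decreases $F$ by at least

$$\frac{\|\tilde v\|^2}{2\big(3L+(8\Gamma^2+9\|\tilde v\|^2)/\tau\big)}\ge\Big(\frac{48(3L+8\Gamma^2/\tau)}\varepsilon+\frac{18}\tau\Big)^{-1}. \tag{9}$$

**Counting.** A step off the support is always full. A step that is not full removes an index from the support and adds none. Each call starts where the previous one ended, so any $d+1$ consecutive steps contain a full one.

Since $F$ is bounded below, each call terminates. The total decrease over all calls is $\sum_kD_k\le\bar\Delta$, by (6). The claimed count follows from (9) and $G^2\ge\varepsilon$. ∎

## C Proof of Theorem 3.4

Write $f=f_k$, $\gamma=3L$, $\Lambda=\gamma+\beta$, $\varrho=\|u-z\|$ and $\Pi=f(z)-f(u)$. The starting point is feasible and has $f(z)\le f(x^{k-1})=0$. Concavity of $p$ shows that (3) preserves feasibility.

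The optimality conditions of (3) provide $\nu\ge0$ with $\nu_iu_i=0$ and

$$\gamma(u_i-b_i)+\beta(u_i-z_i)+yp'(z_i)=\nu_i . \tag{10}$$

Multiply by $z_i-u_i$, sum over $i$, and use complementary slackness in (3). This gives

$$\Pi=\langle\nu,z\rangle+(\beta+\gamma/2)\varrho^2+y(\eta-g(z)). \tag{11}$$

All three terms are nonnegative. Thus $f(z)\le0$ throughout, and so $\|\nabla f(z)\|\le\|w_k\|\le G_k$.

Consider the last step, where $\Pi\le\pi$, and let $I=\{i:u_i=0\}$. For $i\in I$, (10) gives

$$0\le\gamma b_i\le yp'(z_i)\le y\lambda .$$

Both possible outputs vanish on $I$, so their KKT residual is zero on these coordinates.

**Case 1: $y\le4G_k/\lambda$.** Here $yL_h\le\beta$. For $i\notin I$, (10) gives

$$|\gamma(u_i-b_i)+yp'(u_i)|\le2\beta|u_i-z_i| .$$

The squared residual at $u$ is therefore at most $4\beta^2\varrho^2\le4\beta\pi\le\varepsilon/12$. If $y>0$, the linearized constraint is active, so

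$$y(\eta-g(u))\le yL_h\varrho^2/2\le\pi\le\tau .$$

Finally $f(u)\le f(z)\le0$.

**Case 2: $y>4G_k/\lambda$.** The point $\bar z$ is feasible because $p$ is nondecreasing. For $i\notin I$, the number $p'(z_i)$ is a subgradient of $p(|\cdot|)$ at $z_i$, also when $z_i=0$. By (10),

$$\gamma(z_i-b_i)+yp'(z_i)=-\Lambda(u_i-z_i).$$

The squared residual at $\bar z$ is therefore at most $\Lambda^2\varrho^2\le2\Lambda\pi\le\varepsilon/12$.

Next, $\beta^2\varrho^2\le\beta\pi\le G_k^2$, so $L_h\varrho\le\lambda/4$. For $i\in I$ we have $z_i\le\varrho$, and hence $p'(z_i)\ge\lambda/2$. Using (10) and $\gamma b_i\le G_k+\gamma z_i$,

$$y\lambda/2\le\nu_i+G_k+\Lambda z_i\le\nu_i+y\lambda/4+\Lambda z_i .$$

It follows that $y\lambda\sum_{i\in I}z_i\le4\langle\nu,z\rangle+4\Lambda\varrho^2$. By (11),

$$y(\eta-g(\bar z))\le y(\eta-g(z))+y\lambda\sum_{i\in I}z_i\le8\pi\le\tau,$$

$$f(\bar z)-f(z)\le\sum_{i\in I}\gamma b_iz_i\le y\lambda\sum_{i\in I}z_i\le8\pi\le\zeta .$$

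Thus (2) holds in both cases.

**Counting.** Every step except the last decreases $f$ by more than $\pi$. At the last step, $-f(z)\le D_k+\zeta$. So the $k$-th call uses at most $1+(D_k+\zeta)/\pi$ projections. Sum over $k$, using (6), $K=O(L\Delta/\varepsilon)$ and $K\zeta=O(\Delta)$. ∎

## D Proofs for nonsmooth objectives

**Lemma D.1.** *Let $\hat u$ minimize $\psi+\chi+\frac\gamma2\|\cdot-c\|^2$. The iteration (4) satisfies*

$$\mathbb E\|u_T-\hat u\|^2\le\frac{4M^2}{(\gamma-\mu)^2T}.$$

*Proof.* Put $\beta_t=t(\gamma-\mu)$. Choose $\hat v\in\partial\psi(\hat u)$ with $-\hat v\in\partial\chi(\hat u)+\gamma(\hat u-c)$. Compare this inclusion with the optimality condition of (4). Monotonicity of $\partial\chi$ gives

$$(\gamma+\beta_t)\|u_{t+1}-\hat u\|\le\|\beta_t(u_t-\hat u)-(\Psi'(u_t,\xi_t)-\hat v)\| .$$

Square and take expectations. Weak convexity and $\gamma+\beta_t=\mu+\beta_{t+1}$ give

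$$(\mu+\beta_{t+1})^2\,\mathbb E\|u_{t+1}-\hat u\|^2\le(\beta_t^2+2\mu\beta_t)\,\mathbb E\|u_t-\hat u\|^2+4M^2 .$$

Since $\beta_0=0$, induction yields $(\mu+\beta_T)^2\,\mathbb E\|u_T-\hat u\|^2\le4M^2T$. ∎

### D.1 Proof of Theorem 3.5

**Feasibility.** Suppose $x^{k-1}$ is feasible. Each index in $S_k$ contributes more than $\eta/(m+1)$ to $g(x^{k-1})$, so $|S_k|\le m$. Every vector with at most $m$ nonzero entries is feasible, and $g_k\ge g$. Thus all points of $\mathcal U_k$ are feasible, including $x^k$.

**The exact subproblem solution lies in $\mathcal U_k$.** Let $\bar x^k$ minimize

$$\Phi_k=\psi+B[g_k-\eta]_++\tfrac\gamma2\|\cdot-x^{k-1}\|^2,$$

and put $\ell_k=\|\bar x^k-x^{k-1}\|$. The inequality $\Phi_k(\bar x^k)\le\Phi_k(x^{k-1})=\psi(x^{k-1})$ gives $\gamma\ell_k\le2M$.

There are $v\in\partial\psi(\bar x^k)$, $\omega\in\partial g_k(\bar x^k)$ and $\bar y^k\in[0,B]$ with

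$$v+\gamma(\bar x^k-x^{k-1})+\bar y^k\omega=0 . \tag{12}$$

Here $\bar y^k=0$ if $g_k(\bar x^k)<\eta$, and $\bar y^k=B$ if $g_k(\bar x^k)>\eta$. In the latter case (12) gives $\|\omega\|\le3M/B<c_\eta$. On the other hand, if $\bar x^k_i\ne0$ and $i\notin S_k$, then

$$|\omega_i|\ge\lambda-|\nabla_ih(x^{k-1})|=p'(|x_i^{k-1}|)\ge c_\eta .$$

So either $g_k(\bar x^k)\le\eta$ or $\operatorname{supp}\bar x^k\subseteq S_k$. That is, $\bar x^k\in\mathcal U_k$.

It follows that $\|x^k-\bar x^k\|\le2\|u_T-\bar x^k\|$. By Lemma D.1 and $\gamma\ge2\mu$,

$$\mathbb E\|x^k-\bar x^k\|^2\le\frac{64M^2}{\gamma^2T}\le\frac\varepsilon{16\gamma^2}. \tag{13}$$

**Descent.** Put $V_k=\min\Phi_k$, for $k\le K+1$. Since $\bar x^k$ is feasible, $g_{k+1}(\bar x^k)\le\eta+\frac{L_h}2\|\bar x^k-x^k\|^2$. Using $BL_h\le\gamma$,

$$V_{k+1}\le\Phi_{k+1}(\bar x^k)\le\psi(\bar x^k)+\gamma\|\bar x^k-x^k\|^2\le V_k-\frac\gamma2\ell_k^2+\gamma\|\bar x^k-x^k\|^2 .$$

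Moreover $V_1\le\psi(x^0)$ and $V_{K+1}\ge\psi(x^0)-\Delta$. Summing and applying (13),

$$\mathbb E\,\ell_{\hat k}^2\le\frac{2\Delta}{\gamma K}+\frac\varepsilon{8\gamma^2}\le\frac\varepsilon{4\gamma^2}.$$

**The KKT conditions.** By (12), $r(\bar x^k,\bar y^k)\le(\gamma+BL_h)\ell_k\le2\gamma\ell_k$. If $\bar y^k>0$, then $g_k(\bar x^k)\ge\eta$, so

$$\bar y^k(\eta-g(\bar x^k))\le B\big(g_k(\bar x^k)-g(\bar x^k)\big)\le\gamma\ell_k^2/2 .$$

Since $\gamma\ge1$, the pair $(\bar x^{\hat k},\bar y^{\hat k})$ is an $\varepsilon$-KKT pair. The distance bound is (13).

**Cost.** To compute (4), first replace $\chi$ by $B(g_k-\eta)$ and solve by soft thresholding. If the result has $g_k\ge\eta$, it is the solution. Otherwise the solution is a projection onto $\{g_k\le\eta\}$, which costs $O(d\log d)$ by [1, Theorem 3.8]. Step 3 compares one such projection with a coordinate truncation. ∎

### D.2 Proof of Corollary 3.6

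The envelope $\tilde\psi$ is $2\mu$-smooth, and $\nabla\tilde\psi(x)=2\mu(x-\hat x)$, where $\hat x$ is the minimizer in its definition. Its gap is at most $\tilde\Delta$, because $\inf\psi\le\tilde\psi\le\psi$.

Run (4) with $\chi=0$, $\gamma=2\mu$ and $c=x^{k-1}$, and set $w_k=2\mu(x^{k-1}-u_T)$. Lemma D.1 gives $\mathbb E\|e_k\|^2\le16M^2/T$. Apply Theorem 3.1 to $\tilde\psi$ with $K=O(\mu\tilde\Delta/\varepsilon)$ and $T=O(M^2/\varepsilon)$. ∎

## E Proofs of the lower bounds

Both proofs use a reduction from the regularized problem to the constrained one. A block of auxiliary variables forces the multiplier to be close to a prescribed value $y_0$.

Let $g$ denote the SCAD penalty, in any dimension, with $1<\theta\le3$. Then $P\le2\lambda^2$. Fix $y_0>0$, a convex function $\psi_1$ on $\mathbb R^n$ and a point $u^0\in\mathbb R^n$. Put $F=\psi_1+y_0g$.

Define $q:\mathbb R\to\mathbb R$ by $q(0)=0$ and a continuous derivative. This derivative equals $-y_0\lambda$ on $(-\infty,3\lambda/4]$, equals $y_0\lambda$ on $[\lambda,\infty)$, and is affine in between. Thus $q$ is convex and $8y_0$-smooth. Consider (1) on $\mathbb R^n\times\mathbb R^{16n}$ with

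$$\psi(u,z)=\psi_1(u)+\sum_jq(z_j),\qquad \eta=g(u^0)+8n\lambda^2 . \tag{14}$$

**Lemma E.1.**

1. *For $0<\iota<\lambda/2$ and $z^0=(\lambda/2-\iota)\mathbf 1$, the point $(u^0,z^0)$ is strictly feasible. Its gap is at most $F(u^0)-\inf F+16ny_0\lambda\iota$.*
2. *Let $(u,z)$ be feasible and $y\ge0$. Suppose that $r((u,z),y)\le\epsilon<y_0\lambda\sqrt n$ and $y(\eta-g(u,z))\le4y_0\lambda^2n$. Then $\operatorname{dist}(0,\partial\psi_1(u)+y_0\partial g(u))\le2\epsilon$.*

*Proof.* We have $q(t)+y_0p(|t|)\ge0$, with equality on $[0,3\lambda/4]$. So every feasible point satisfies

$$\psi\ge\psi+y_0(g-\eta)\ge\inf F-y_0\eta .$$

Also $g(u^0,z^0)=\eta-16n\lambda\iota$ and $\psi(u^0,z^0)=F(u^0)-y_0g(u^0,z^0)$. This proves part 1.

Subgradients of $g$ on $\mathbb R^n$ have norm at most $\lambda\sqrt n$. For part 2, it therefore suffices to show that $|y-y_0|\lambda\sqrt n\le\epsilon$.

Suppose $y<y_0$. Since $\eta\le10n\lambda^2$, at most $40n/3$ coordinates satisfy $z_j>3\lambda/4$. So at least $n$ coordinates satisfy $z_j\le3\lambda/4$. On each of them, every element of $q'(z_j)+y\,\partial p(|z_j|)$ is at most $-(y_0-y)\lambda$. The claim follows.

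Suppose $y>y_0$. Then $\eta-g(u,z)\le4n\lambda^2$. Since $g(u)\le2n\lambda^2$, we get $g(z)\ge2n\lambda^2$, so at least $n$ coordinates of $z$ are nonzero. The residual on such a coordinate is at least $(y-y_0)\lambda$ if $0<z_j\le\lambda$. Otherwise it is at least $y_0\lambda$ in absolute value. Thus $\min\{y-y_0,y_0\}\lambda\sqrt n\le\epsilon$, and the claim follows from $\epsilon<y_0\lambda\sqrt n$. ∎

We also use Markov's inequality in the following form. If $x$ is an $(\varepsilon,\delta)$-KKT solution, then with probability at least $0.7$,

$$r(\bar x,\bar y)^2\le10\varepsilon,\qquad \bar y(\eta-g(\bar x))\le10\varepsilon,\qquad\|x-\bar x\|^2\le10\delta . \tag{15}$$

### E.1 Proof of Theorem 4.1

We use the hard instances of [18, Section 4 and the proof of Theorem 3], which extend those of [17, Section 5]. They have the following properties, for an absolute constant $c_1>0$.

Given $L_1$, $\Delta_1$, $\sigma$ and $\epsilon_1\le c_1\sqrt{L_1\Delta_1}$, there are a dimension $n$, numbers $a,A>0$, and a distribution over $L_1$-smooth functions $f$ on $\mathbb R^n$. Each $f$ satisfies $f(0)-\inf f\le\Delta_1$ and has an oracle of variance at most $\sigma^2$. Moreover:

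- Each $f$ is the sum of $\frac a2\|\cdot\|^2$ and an $A$-Lipschitz function.
- Any algorithm that makes at most $c_1L_1\Delta_1\epsilon_1^{-2}(1+\sigma^2\epsilon_1^{-2})$ calls outputs a point with $\|\nabla f\|>\epsilon_1$ with probability at least $1/2$.

Take $L_1=L/16$, $\Delta_1=\Delta/2$, $\epsilon=\sqrt{10\varepsilon}$ and $\epsilon_1=3\epsilon$. Set $\theta=3$ and $y_0=2L_1$. Choose $\lambda>(A+2\epsilon)/a$ so large that $\epsilon<y_0\lambda\sqrt n$ and $10\varepsilon\le4y_0\lambda^2n$. Put $u^0=2\lambda\mathbf 1$ and

$$\psi_1(u^0+v)=f(v)+\frac{L_1}2\|v\|^2-L_1\lambda\langle\mathbf 1,v\rangle .$$

The objective (14) is convex and $L$-smooth. One call to the oracle of $f$ simulates one call to the oracle of $\psi$, with the same variance. The constraint and the starting point do not depend on $f$.

Up to a constant, $F(u^0+v)=f(v)+\sum_i\omega(v_i)$, where

$$\omega(t)=\frac{L_1}2t^2-L_1\lambda t+2L_1\big(p(|2\lambda+t|)-p(2\lambda)\big).$$

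The function $\omega$ is convex, because $p(|\cdot|)$ is $\frac12$-weakly convex. It vanishes on $[-\lambda,\lambda]$, by the formula for $p'$. Hence $\omega\ge0$, and $t\omega'\ge0$ for every $\omega'\in\partial\omega(t)$. By Lemma E.1, the gap is at most $\Delta$ when $\iota$ is small.

On the event (15), write the $u$-block of $\bar x$ as $u^0+v$. Lemma E.1 gives a subgradient of $F$ of norm at most $2\epsilon$ at this point. Taking its inner product with $v$,

$$2\epsilon\|v\|\ge\langle\nabla f(v),v\rangle\ge a\|v\|^2-A\|v\| .$$

So $\|v\|<\lambda$, the terms $\omega$ vanish near $v$, and $\|\nabla f(v)\|\le2\epsilon$. The algorithm's output is within $\epsilon/L$ of $\bar x$. It therefore yields a point with $\|\nabla f\|\le\epsilon_1$, with probability at least $0.7$. The cited lower bound completes the proof. ∎

### E.2 Proof of Theorem 4.2

**The instance.** Put

$$N=T+1,\qquad n=\lceil300\log(100N)\rceil,\qquad \rho_j=(1000N^2)^{-j}.$$

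We work in $\mathbb R^{n+1}$. Let $e$ be the last unit vector, and write $v'$ for the first $n$ coordinates of a vector $v$. Draw independently $t_1,\dots,t_T$ uniformly from $[-1,1]$, and $w=(w',0)$ with $w'$ uniform on $\{\pm n^{-1/2}\}^n$. Define

$$a_0=0,\qquad a_j=a_{j-1}+\rho_jt_je\quad(1\le j\le T),\qquad a_N=a_T+\rho_Nw,$$

$$C_j(v)=7\sum_{i=1}^j\rho_i+\Big(6-\frac jN\Big)\|v-a_j\|,\qquad \Psi_k=\max_{0\le j\le k}C_j,$$

$$\psi_0(v)=\min_{0\le s\le1}\Big\{\Psi_N(v-sw)+\frac s2\Big\}.$$

The functions $\Psi_k$ and $\psi_0$ are convex and $6$-Lipschitz. Since $\|a_N-a_j\|\le\sum_{i>j}\rho_i$, we have $C_j(a_N)\le C_N(a_N)$ for all $j$. Therefore

$$\Psi_N(v)\ge\Psi_N(a_N)+5\|v-a_N\|,\qquad\Psi_N(a_N)\ge0 . \tag{16}$$

Apply (14) in dimension $n+1$, with

$$\lambda=1,\qquad\theta=1+\frac{\rho_N}{\sqrt n},\qquad y_0=\frac2{\sqrt n},\qquad u^0=(\mathbf 1,3),\qquad b=\Big(\frac{\mathbf 1}{\sqrt n},0\Big),$$

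and $\psi_1(u^0+v)=\psi_0(v)-\langle b,v\rangle$. Then $d=17(n+1)$ and $L_h=\sqrt n/\rho_N$, as required. The function $\psi_1$ is $7$-Lipschitz and $\sum_jq(z_j)$ is $9$-Lipschitz. They depend on separate variables, so $\psi$ is $12$-Lipschitz.

Every element of $y_0\partial g-b$ has norm at most $2\sqrt{(n+1)/n}+1\le4$. Note that $\sum_j\rho_j\le0.001$. By (16), $\psi_0(v)\ge4(\|v\|-1.001)$, while $\psi_0(0)\le0.013$. Hence $F(u^0)-\inf F\le4.1$, and the gap is at most $5$ when $\iota$ is small.

**There is only one candidate point.** We claim that

$$\operatorname{dist}\big(0,\partial\psi_0(v)-b+y_0\partial g(u^0+v)\big)\ge\tfrac12\qquad\text{for all }v\ne a_N+w . \tag{17}$$

Let $\xi\in\partial\psi_0(v)$, and let $s$ attain the minimum in $\psi_0(v)$. For all $\tilde v$,

$$\Psi_N(\tilde v-sw)\ge\psi_0(\tilde v)-s/2\ge\Psi_N(v-sw)+\langle\xi,\tilde v-v\rangle .$$

Thus $\xi\in\partial\Psi_N(v-sw)$. If $v-sw\ne a_N$, then (16) gives $\|\xi\|\ge5$, and the residual is at least $5-4=1$.

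Otherwise $v=a_N+sw$ with $s<1$. For small $\alpha>0$ we have $\psi_0(v+\alpha w)\le\psi_0(v)+\alpha/2$, so $\langle\xi,w\rangle\le1/2$. For $i\le n$, the $i$-th coordinate of $u^0+v$ is $1+(\rho_N+s)w_i$. It lies in $(0,1)$ if $w_i<0$, and it is at least $\theta$ if $w_i>0$. The last coordinate exceeds $\theta$. It follows that $y_0\nabla g(u^0+v)-b=-w$. The residual is then $\|\xi-w\|\ge1/2$, which proves (17).

Take $\varepsilon=\delta=1/200$ in (15), and apply Lemma E.1 with $\epsilon=\sqrt{1/20}<1/4$. By (17), a correct algorithm outputs, with probability at least $0.7$, a point whose $u$-block is within $1/4$ of $u^0+a_N+w$.

**The candidate point cannot be found.** Only $\psi_0$ is unknown to the algorithm. Consider a simulation in which the $k$-th query $v_k$ is answered using $\Psi_k$ in place of $\psi_0$. Let $v_{T+1}$ be the simulated output. All these points are written relative to $u^0$. They are independent of $w$, and $v_k$ is independent of $t_k$.

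Call the simulation *bad* if either of the following occurs:

- $\|v_k-a_k\|\le14N\rho_{k+1}$ for some $k\le T$;
- $v_k'\ne0$ and $|\langle v_k',w'\rangle|\ge\|v_k'\|/12$ for some $k\le T+1$.

The first event has probability at most $\sum_k14N\rho_{k+1}/\rho_k\le0.014$. By Hoeffding's inequality, the second has probability at most $2Ne^{-n/288}\le0.02$.

Suppose the simulation is not bad, and fix $k\le T$. For every $j>k$,

$$\|v_k-a_{j-1}\|>14N\rho_{k+1}-N\rho_{k+1}\ge13N\rho_j ,$$

and hence

$$C_j(v_k)-C_{j-1}(v_k)\le13\rho_j-\|v_k-a_{j-1}\|/N<0 .$$

So $\Psi_N=\Psi_k$ near $v_k$.

For $j<k$, the function $C_j$ is not active at $a_j$, since $C_{j+1}(a_j)>C_j(a_j)$. Also $v_k\ne a_k$. Thus every function $C_j$ that is active at $v_k$ is differentiable there. Because $a_j'=0$ for $j\le T$ and the second bad event does not occur, each active gradient has inner product less than $1/2$ with $w$. By continuity, the same holds for all subgradients of $\Psi_N$ near $v_k$. Convexity then shows that $s=0$ is optimal in the definition of $\psi_0$. Therefore $\psi_0=\Psi_k$ near $v_k$.

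By induction on $k$, the true run coincides with the simulation. Its output is not within $1/4$ of $a_N+w$, since otherwise $\langle v_{T+1}',w'\rangle\ge3/4\ge\|v'_{T+1}\|/12$ and the simulation would be bad. Averaged over the instances, the success probability is thus at most $0.034<0.7$. So the algorithm fails on some instance. ∎
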